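# A short proof of the S-arithmeticity theorem for automorphisms of solvable groups of finite abelian ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finitely generated solvable group of finite abelian ranks with no nontrivial normal torsion subgroup. Deré and Pengitore proved that if $\mathrm{Fitt}(\Gamma)$ is unipotently $S$-arithmetic, then the automorphisms acting trivially on $\Gamma/\mathrm{Fitt}(\Gamma)$ form an $S$-arithmetic group, whose product with a nilpotent group of inner automorphisms has finite index in $\mathrm{Aut}(\Gamma)$. We give a short proof, which evaluates automorphisms on generators and bounds denominators. We also prove their accompanying theorems on algebraic hulls and on $\mathrm{Out}(\Gamma)$, so nothing from their paper is assumed.

## 1. Introduction

### The theorems

We say *FAR group* for a virtually solvable group of finite abelian ranks. Thus some subgroup of finite index has a finite series with abelian factors, each of finite torsion-free rank and finite $p$-rank for every prime $p$. We write $h(\Gamma)$ for the Hirsch length and $\tau(\Gamma)$ for the largest normal torsion subgroup. The group is *minimax* if it has a finite subnormal series with finite, cyclic or quasicyclic factors. Its *spectrum* is then the finite set of primes $p$ for which $\mathbb Z(p^\infty)$ is a section.

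Algebraic groups are linear, and closures $\overline X$ are Zariski closures. We write $U(G)$ for the unipotent radical of $G$, and $u(G)=\dim U(G)$. A virtually solvable $\mathbb Q$-group $G$ is *strong* if the centralizer of $U(G)$ lies in $U(G)$. A *hull* of a FAR group $\Gamma$ is a strong $\mathbb Q$-group $H$ with $u(H)=h(\Gamma)$, together with an embedding $\Gamma\le H(\mathbb Q)$ that is dense in $H$.

Let $S$ be a finite set of primes and $R=\mathbb Z[1/S]$. A subgroup of $G(\mathbb Q)$ is *$S$-arithmetic in $G$* if it is commensurable with $G(R)$. A group is *unipotently $S$-arithmetic* if some subgroup of finite index is isomorphic to an $S$-arithmetic subgroup of a unipotent $\mathbb Q$-group.

The following are the three theorems of Deré and Pengitore [DP]. The first supplies the setting, the second is the main theorem, and the third is a consequence.

**Theorem A.** *A FAR group $\Gamma$ has a hull $H$ if and only if $\tau(\Gamma)=1$. The hull is unique up to a $\mathbb Q$-isomorphism compatible with the embeddings. Every injective endomorphism of $\Gamma$ extends uniquely to a $\mathbb Q$-automorphism of $H$. If $\Gamma$ is minimax with spectrum $S$, then $\Gamma\le H(\mathbb Z[1/S])$ for a suitable embedding $H\le \mathrm{GL}_n$.*

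The group $\mathrm{Aut}(H)$ of algebraic automorphisms is a $\mathbb Q$-group (see Lemma 2), and Theorem A embeds $\mathrm{Aut}(\Gamma)$ in its rational points. Write $\mathrm{Inn}_g$ for conjugation by $g$, and $\mathrm{Inn}_X=\{\mathrm{Inn}_g:g\in X\}$.

**Theorem B.** *Let $\Gamma$ be a finitely generated FAR group with $\tau(\Gamma)=1$, and suppose that $N=\mathrm{Fitt}(\Gamma)$ is unipotently $S$-arithmetic. Then the normal subgroup*
$$A=\ker\big(\mathrm{Aut}(\Gamma)\to\mathrm{Aut}(\Gamma/N)\big)$$
*is $S$-arithmetic in its closure in $\mathrm{Aut}(H)$. There is a nilpotent subgroup $B\le\Gamma$ such that $A\cdot\mathrm{Inn}_B$ has finite index in $\mathrm{Aut}(\Gamma)$. Moreover, some subgroup of finite index in $\Gamma$ has an $S$-arithmetic automorphism group.*

**Theorem C.** *Under the same hypotheses, let $\pi:\mathrm{Out}(\Gamma)\to\mathrm{Aut}(H)/\mathrm{Inn}_H$ be the natural map.*

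1. *The image of $\pi$ is $S$-arithmetic in its closure.*
2. *The kernel of $\pi$ has finite Hirsch length, is virtually abelian, and is centralized by a subgroup of finite index in $\mathrm{Out}(\Gamma)$.*
3. *If $\Gamma$ is virtually nilpotent, the kernel is finite.*

In [DP], the set $S$ in Theorems B and C is the spectrum, which is finite because finitely generated FAR groups are minimax [LR, 10.5.3]. We use only that $S$ is finite.

### Previous proofs

Hulls are due to Mal'cev for nilpotent groups, to Mostow [M2] for polycyclic groups, and to Arapura and Nori [AN] for solvable groups of finite rank. The proof of Theorem A in [DP] starts from the theorem that these groups are linear, over $\mathbb Z[1/S]$ in the minimax case [LR, 5.1.8]. It treats injective endomorphisms by first proving that their images have finite index.

For $S=\emptyset$, Theorems B and C are due to Baues and Grunewald [BG]. The proof in [DP], the only one I know for general $S$, follows their method:

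- It enlarges $\Gamma$ to a "thickening" that has a maximal virtually nilpotent supplement.
- It uses a cohomological finiteness theorem to show that these supplements form finitely many conjugacy classes.
- It thickens again to obtain a "good unipotent shadow".
- It compares a chain of stabilizers, using finiteness of a nonabelian $H^1$ and a factorization of algebraic automorphisms from [BG].

This occupies Sections 4 and 5 of [DP].

### What is new

The contribution is a proof of Theorem B that needs none of these steps. Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$. An automorphism $\Psi$ of $H$ that is trivial modulo $\overline N$ belongs to $A$ exactly when
$$\Psi(N)=N\qquad\text{and}\qquad \Psi(\gamma_i)\in\gamma_iN\quad(1\le i\le r).$$
For $S$-integral $\Psi$, these conditions can be tested in one finite permutation representation. This gives arithmeticity in two paragraphs (Section 5, Steps 1 and 2), including in the polycyclic case. The group $B$ then comes from a pigeonhole argument.

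Two parts of Theorem A also get simpler proofs. Integrality over $\mathbb Z[1/S]$ follows from the axioms of a hull, so no linearity theorem is needed. Injective endomorphisms are handled by a dimension count.

Several arguments are known and are included for completeness. Lemma 2, the inequality in Lemma 3 and the induction constructing the hull are condensed from the method of [AN, §§1–2], which builds on [M2]. Uniqueness uses the classical graph argument, as in [DP]. Step 3 of Section 5, the use of a torus centralizer in Step 4, and the outline of Section 6 follow [BG, DP]. Lemma 1 is standard.

## 2. Standard facts

We use the following without proof.

**Fact 1** (elementary; see [LR]). FAR groups are countable, and the class is closed under subgroups, quotients and extensions. Hirsch length is additive in extensions and vanishes exactly on torsion groups. A FAR group of finite exponent is finite. Hence in a FAR group $X$ the subgroup $X^{[m]}$ generated by $m$-th powers has finite index, and $X$ has only finitely many homomorphisms to any given finite group.

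**Fact 2** (algebraic groups in characteristic zero; see [B]).

- An injective morphism of algebraic groups is a closed embedding. A connected group acting algebraically by automorphisms on a torus acts trivially.
- If $G$ is a virtually solvable $\mathbb Q$-group, then $U(G)$ is the set of all unipotent elements, $G^\circ/U(G)$ is a torus, and $G^\circ$ is triangularizable over a number field. For closed normal $K$ we have $u(G)=u(K)+u(G/K)$.
- A unipotent $\mathbb Q$-group $U$ is connected, $\log:U\to\mathrm{Lie}\,U$ is an isomorphism of $\mathbb Q$-varieties, and $\mathrm{Aut}(U)=\mathrm{Aut}(\mathrm{Lie}\,U)$. The group $U(\mathbb Q)$ has a central series with $\dim U$ factors isomorphic to $\mathbb Q$.

**Fact 3** (Levi decomposition [M1]). Over a field $k$ of characteristic zero, every algebraic group is $U(G)\rtimes D$ for some $k$-subgroup $D$. Any two such *Levi subgroups* $D$ are conjugate under $U(G)(k)$.

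**Fact 4** (Dirichlet). The $S$-units of a number field form a finitely generated group.

**Fact 5** ([PR, Theorem 5.9]; used only for Theorem C). A surjective morphism of $\mathbb Q$-groups maps $S$-arithmetic subgroups onto $S$-arithmetic subgroups.

## 3. Bounded denominators

Call a set $X$ of rational points of an affine $\mathbb Q$-variety $V$ *bounded* if for each $f\in\mathbb Q[V]$ there is an integer $m\ge1$ with $mf(X)\subseteq R$. It suffices to check this on generators of $\mathbb Q[V]$. For a subgroup of $\mathrm{GL}_n(\mathbb Q)$, it suffices to check the matrix entries.

Boundedness is preserved by finite unions, finite products and $\mathbb Q$-morphisms. It is also preserved by preimages under closed embeddings.

**Lemma 1.** *Let $G\le\mathrm{GL}_n$ be a $\mathbb Q$-group and $\Lambda\le G(\mathbb Q)$.*

*(a) $\Lambda$ is bounded if and only if $\Lambda\cap G(R)$ has finite index in $\Lambda$. In that case $\Lambda$ is conjugate in $\mathrm{GL}_n(\mathbb Q)$ to a subgroup of $\mathrm{GL}_n(R)$.*

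*(b) If $G$ is unipotent, every bounded subset $X\subseteq G(\mathbb Q)$ generates a bounded subgroup.*

*(c) If $G$ is connected and solvable and all eigenvalues of elements of $\Lambda$ are $S$-units, then $\Lambda/(\Lambda\cap U(G))$ is finitely generated abelian. Consequently, bounded subgroups of virtually solvable $\mathbb Q$-groups are FAR.*

*Proof.* (a) Let $\Lambda$ be bounded, and let $L$ be the $R$-span of $\Lambda R^n$. Then $L$ is $\Lambda$-invariant and $mL\subseteq R^n\subseteq L$ for some $m\ge 1$. So $L$ is free of rank $n$, which gives the conjugacy. The kernel of the action of $\Lambda$ on the finite group $L/mL$ preserves $R^n$, which gives the finite index. Conversely, finitely many cosets of $G(R)$ form a bounded set.

(b) Any product of $n$ matrices $x-1$ with $x\in G$ vanishes. So every word in $X^{\pm1}$ is an integer combination of products of fewer than $n$ matrices $x-1$ with $x\in X^{\pm1}$.

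(c) Triangularize $G$ over a number field. The diagonal entries embed $\Lambda/(\Lambda\cap U(G))$ in a power of the group of $S$-units, and Fact 4 applies. The last assertion follows from (a), since $U(G)(\mathbb Q)$ is FAR. ∎

By (a), $\Lambda$ is $S$-arithmetic exactly when it is bounded and $[\Lambda':\Lambda\cap\Lambda']<\infty$ for every bounded subgroup $\Lambda'\le G(\mathbb Q)$. So the notion is invariant under $\mathbb Q$-isomorphisms, and

$$\text{an $S$-arithmetic subgroup has finite index in every bounded subgroup containing it.}\tag{1}$$

Also, suppose that $\Lambda\le G(\mathbb Q)$ has a subgroup $\Lambda_0$ of finite index that is $S$-arithmetic in some $\mathbb Q$-subgroup $G_0$. Then $\Lambda$ is $S$-arithmetic in $\overline\Lambda$, because $\overline{\Lambda_0}$ lies in $G_0$ and has finite index in $\overline\Lambda$. We use this without further comment.

## 4. The hull

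For a unipotent $\mathbb Q$-group $U$, put $\mathrm{Aff}(U)=U\rtimes\mathrm{Aut}(U)$. A Levi decomposition $G=U\rtimes D$ of a virtually solvable $\mathbb Q$-group gives a morphism
$$\alpha_D:G\to\mathrm{Aff}(U),\qquad xd\mapsto(x,\mathrm{Inn}_d|_U).$$

**Lemma 2.** *(a) The image of $\alpha_D$ is strong, with unipotent radical $U$.*

*(b) If $G$ is strong, every closed normal subgroup $K$ with $u(K)=0$ is trivial. In particular, $\alpha_D$ embeds $G$ in $\mathrm{Aff}(U)$.*

*(c) In that case every algebraic automorphism $\Psi$ of $G$ is conjugation by an element of $\mathrm{Aff}(U)$. This element can be taken rational if $\Psi$ is defined over $\mathbb Q$.*

*Proof.* (a) The image is $U\rtimes D'$, where $D'\le\mathrm{Aut}(U)$ has no nontrivial unipotent elements. If $(x,d)$ centralizes $U$, then $d=\mathrm{Inn}_x^{-1}$ is unipotent, so $d=1$.

(b) We have $[K,U]\le K\cap U=1$. Hence $K\le U$, and so $K=1$.

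(c) By Fact 3, after composing with conjugation by an element of $U$ (rational if $\Psi$ is), we may assume $\Psi(D)=D$. Put $\beta=\Psi|_U$. For $d\in D\le\mathrm{Aut}(U)$, applying $\Psi$ to $dxd^{-1}$ with $x\in U$ gives $\Psi(d)=\beta d\beta^{-1}$. So $\Psi$ is conjugation by $\beta$. ∎

For strong $G$, the group $\mathrm{Aut}(G)$ is therefore the normalizer of $G$ in $\mathrm{Aff}(U)$ modulo its centralizer. It is a $\mathbb Q$-group acting on $G$ by a $\mathbb Q$-morphism. The normalizer is $U\rtimes N_{\mathrm{Aut}(U)}(D)$, so this is the algebraic structure used in [BG, DP].

**Lemma 3.** *Every FAR group $\Gamma\le\mathrm{GL}_n(\mathbb Q)$ satisfies $u(\overline\Gamma)\le h(\Gamma)$. Call $\Gamma$ full if equality holds. Unipotent groups are full, and subgroups of full groups are full.*

*Proof.* For $\Delta\trianglelefteq\Gamma$, the group $\Gamma/\Delta$ has dense image in $\overline\Gamma/\overline\Delta$, and
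$$u(\overline\Gamma)=u(\overline\Delta)+u(\overline\Gamma/\overline\Delta).\tag{2}$$
By induction along a normal series, this reduces the inequality to finite groups, where it is trivial, and to abelian groups. If $\Gamma$ is abelian, then $\overline\Gamma$ projects over $\mathbb Q$ onto the vector group $U(\overline\Gamma)$, and the image of $\Gamma$ spans it. This proves the inequality.

A unipotent $\Gamma$ is full because $h(\Gamma)\le h(\overline\Gamma(\mathbb Q))=\dim\overline\Gamma$. By (2) and the inequality, normal subgroups of full groups are full.

Now let $\Delta$ be any subgroup of a full group $\Gamma$. Intersecting both with $\overline\Gamma^\circ$, we may assume that $\overline\Gamma$ is connected. Then $N=\Gamma\cap U(\overline\Gamma)$ contains $[\Gamma,\Gamma]$, so $\Delta N$ is normal and hence full. The unipotent groups $N$ and $\Delta\cap N$ are also full. Therefore
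$$h(\Delta)+h(N)-h(\Delta\cap N)=u(\overline\Delta\,\overline N)=u(\overline\Delta)+u(\overline N)-u(\overline\Delta\cap\overline N)\le u(\overline\Delta)+h(N)-h(\Delta\cap N).$$
So $\Delta$ is full. ∎

For a group $\Gamma$ with a hull $H$, we fix the notation
$$U=U(H),\qquad N=\Gamma\cap U,\qquad F=\overline N,\qquad \Gamma^\circ=\Gamma\cap H^\circ .$$
Then $F$ is normal in $H$ and $\Gamma\cap F=N$. Since $[\Gamma^\circ,\Gamma^\circ]\le N$ and $\Gamma^\circ$ is dense in $H^\circ$, the group $H^\circ/F$ is abelian. Since $N$ is dense in $F$, the set $\log N$ spans $\mathrm{Lie}\,F$.

**Lemma 4.** $N=\mathrm{Fitt}(\Gamma)$.

*Proof.* The group $N$ is nilpotent and normal. Let $M$ be the closure of any nilpotent normal subgroup of $\Gamma$, and let $s\in M$ be semisimple. The map $x\mapsto sxs^{-1}x^{-1}$ sends $U$ into $U\cap M$. As $M$ is nilpotent, some iterate of this map is constant. Its differential $\mathrm{Ad}(s)-1$ on $\mathrm{Lie}\,U$ is thus both nilpotent and semisimple, so it is zero. Hence $s$ centralizes $U$, and $s=1$ because $H$ is strong. By Jordan decomposition, $M\le U$. ∎

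### Proof of Theorem A

**Necessity.** In a hull, the closure of $\tau(\Gamma)$ is normal and has $u=0$ by Lemma 3. It is trivial by Lemma 2(b).

**Uniqueness.** Let $H_1,H_2$ be hulls, and let $G$ be the closure of the diagonal image of $\Gamma$ in $H_1\times H_2$. Both projections of $G$ are onto, and $u(G)\le h(\Gamma)=u(H_i)$. So both kernels have $u=0$. Each kernel embeds as a closed normal subgroup of the other hull, and is therefore trivial. Thus $G$ is the graph of a $\mathbb Q$-isomorphism.

**Injective endomorphisms.** By Lemma 3,

$$\text{if $\Delta\le\Gamma$ and $h(\Delta)=h(\Gamma)$, then $\overline\Delta\supseteq U$, so $\overline\Delta$ is a hull of $\Delta$.}\tag{3}$$

By uniqueness, an injective $\psi:\Gamma\to\Gamma$ therefore extends to a $\mathbb Q$-isomorphism from $H$ onto $\overline{\psi(\Gamma)}$. This subgroup has the same dimension and number of components as $H$, so it equals $H$. The extension is unique by density.

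**Existence** (after [AN]). Let $\tau(\Gamma)=1$. It suffices to find a rational representation of $\Gamma$ whose image has closure $G$ with $u(G)\ge h(\Gamma)$. Indeed, composing with $\alpha_D$ makes $G$ strong without changing $u(G)$. Lemma 3 then shows that $u(G)=h(\Gamma)$ and that the kernel has Hirsch length zero. So the kernel is torsion, hence trivial.

The group $\Gamma$ has a finite subnormal series whose factors are finite, infinite cyclic or torsion abelian. All subnormal subgroups of $\Gamma$ have $\tau=1$. By induction, we may assume that $\Delta\trianglelefteq\Gamma$ has a hull $H_0$, with unipotent radical $U_0$, and that $\Gamma/\Delta$ is of one of these three types.

*Finite quotient.* Take a faithful rational representation of $H_0$ and induce it from $\Delta$ to $\Gamma$. The closure of the image of $\Delta$ maps onto $H_0$, so $u(G)\ge u(H_0)=h(\Gamma)$.

*Infinite cyclic quotient.* Write $\Gamma=\Delta\rtimes\langle t\rangle$ and embed $H_0$ in $\mathrm{Aff}(U_0)$. By uniqueness and Lemma 2(c), $t$ acts on $\Delta$ as conjugation by some $a\in\mathrm{Aff}(U_0)(\mathbb Q)$. Use the homomorphism
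$$\delta t^k\mapsto(\delta a^k,k)\in\mathrm{Aff}(U_0)\times\mathbb G_a .$$
Here $G$ contains $H_0\times0$ and maps onto $\mathbb G_a$, so $u(G)\ge h(\Delta)+1$.

*Torsion abelian quotient.* Write $\Gamma$ as the union of a chain $\Delta=\Gamma_0\le\Gamma_1\le\cdots$ with each $\Gamma_i/\Delta$ finite. Each $\Gamma_i$ has a hull $H_i$ by the first case. By (3) and uniqueness, we may regard these as a chain $H_0\le H_1\le\cdots$ with common unipotent radical $U_0$. A Levi subgroup of $H_{i+1}$ meets $H_i$ in a Levi subgroup, so Fact 3 lets us choose Levi $\mathbb Q$-subgroups $D_0\le D_1\le\cdots$. The maps $\alpha_{D_i}$ then combine to a homomorphism $\Gamma\to\mathrm{Aff}(U_0)(\mathbb Q)$ with $G\supseteq U_0$.

**Integrality.** Let $\Gamma$ be minimax with spectrum $S$, and take any $\mathbb Q$-embedding $H\le\mathrm{GL}_n$. By Lemma 1(a), it suffices to show that $\Gamma$ is bounded.

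The group $N$ has a finite subnormal series in which each factor $\Delta'/\Delta$ is finitely generated or is a $p$-group with $p\in S$. If $\Delta$ is bounded, so is $\Delta'$. In the first case this is Lemma 1(b), and in the second it follows from $\log\Delta'\subseteq R\cdot\log\Delta$. Hence $N$ is bounded.

The $R$-span of $\log N$ is thus a $\Gamma$-invariant $R$-lattice in $\mathrm{Lie}\,F$. Also, $\Gamma^\circ$ acts trivially on $\mathrm{Lie}\,U/\mathrm{Lie}\,F$. So the eigenvalues of $\Gamma^\circ$ on $\mathrm{Lie}\,U$ are $S$-units.

Write $H^\circ=U\rtimes T$ with $T$ a torus. Since $H$ is strong, $T$ acts faithfully on $\mathrm{Lie}\,U$. Its weights there generate the character group of $T$, which is that of $H^\circ$. So every character of $H^\circ$ takes $S$-unit values on $\Gamma^\circ$. In particular, the eigenvalues of $\Gamma^\circ$ in $\mathrm{GL}_n$ are $S$-units.

By Lemma 1(c), $\Gamma^\circ=N\langle t_1\rangle\cdots\langle t_k\rangle$ for some elements $t_i$. The characteristic polynomials of $t_i^{\pm1}$ have coefficients in $R$, so $\langle t_i\rangle$ is bounded by Cayley–Hamilton. Hence $\Gamma^\circ$ is bounded, and so is $\Gamma$. ∎

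## 5. Proof of Theorem B

We first note that **$N$ is $S$-arithmetic in $F$**. By hypothesis, some $N_0$ of finite index in $N$ embeds as an $S$-arithmetic subgroup of a unipotent group $V$. Replacing $V$ by the closure of $N_0$, we may assume that $N_0$ is dense in $V$. It is also dense in the connected group $F$. By Lemma 3, both $V$ and $F$ are hulls of $N_0$, so uniqueness identifies them.

Let $\mathbf A$ be the $\mathbb Q$-subgroup of $\mathrm{Aut}(H)$ that preserves $F$ and acts trivially on $H/F$. Since $\Gamma$ is dense and $\Gamma\cap F=N$, we have $A=\mathbf A\cap\mathrm{Aut}(\Gamma)$.

Choose generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$, and define $\mathbb Q$-morphisms of varieties
$$c_i:\mathbf A\to F,\qquad c_i(\Psi)=\gamma_i^{-1}\Psi(\gamma_i).$$
They satisfy
$$c_i(\Psi\Phi)=c_i(\Psi)\,\Psi\big(c_i(\Phi)\big).\tag{4}$$

**Step 1: $A$ is bounded.** By (4), the map
$$\rho:\mathbf A\to F^r\rtimes\mathrm{Aut}(F),\qquad\Psi\mapsto\big(c_1(\Psi),\dots,c_r(\Psi);\ \Psi|_F\big)$$
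is a morphism of algebraic groups. It is injective because the $\gamma_i$ generate a dense subgroup, so it is a closed embedding. For $\Psi\in A$, each $c_i(\Psi)$ lies in the bounded set $N$, and $\Psi|_F$ preserves the $R$-lattice spanned by $\log N$. So $\rho(A)$ is bounded, and hence so is $A$.

**Step 2: $A$ contains a subgroup of finite index in $\Lambda=\mathbf A(R)$.** The elements $\Psi(x)$ and $c_i(\Psi)$, for $\Psi\in\Lambda$, $x\in N$ and $1\le i\le r$, form a bounded subset of $F(\mathbb Q)$. Let $N_1$ be the group they generate. By Lemma 1(b) and (1), $N$ has finite index in $N_1$. By (4), $\Lambda$ preserves $N_1$, and hence also each coset $\gamma_iN_1$.

Choose $m\ge1$ with $M=N_1^{[m]}\le N$. Then $M$ is $\Lambda$-invariant and has finite index in $N_1$. So $\Lambda$ permutes the finite set of cosets
$$\big(N_1\cup\gamma_1N_1\cup\dots\cup\gamma_rN_1\big)/M .$$
If $\Psi$ acts trivially on this set, then $\Psi(N)=N$ and $\Psi(\gamma_i)\in\gamma_iN$ for all $i$. Therefore
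$$\Psi(\Gamma)=\langle N,\Psi(\gamma_1),\dots,\Psi(\gamma_r)\rangle=\Gamma,$$
and $\Psi\in A$.

By Lemma 1(a), Steps 1 and 2 show that **$A$ is $S$-arithmetic in $\mathbf A$**, and hence in its own closure.

**Step 3: $A\cdot\mathrm{Inn}_\Gamma$ has finite index in $\mathrm{Aut}(\Gamma)$.** Put $W=\Gamma/N$ and $W_0=\Gamma^\circ/N$. Then $W_0$ is finitely generated abelian and has finite index in $W$. The connected group $\mathrm{Aut}(H)^\circ$ acts trivially on $H/H^\circ$ and on the torus $H^\circ/U$. So a subgroup of finite index in $\mathrm{Aut}(\Gamma)$ acts trivially on both $W/W_0$ and $W_0$.

The automorphisms $\varphi$ of $W$ with this property form the group of cocycles $Z^1(W/W_0,W_0)$, via $w\mapsto\varphi(w)w^{-1}$. Conjugations by elements of $W_0$ correspond to the coboundaries. The quotient $H^1(W/W_0,W_0)$ is finitely generated and killed by $|W/W_0|$, so it is finite. Since $A$ is the kernel of the action on $W$, the claim follows.

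**Step 4: the nilpotent subgroup.** Write $H^\circ=U\rtimes T$ with $T$ a $\mathbb Q$-torus. Let $B$ be the centralizer of $T$ in $\Gamma^\circ$. It lies in $C_U(T)\times T$, so it is nilpotent.

Let $\gamma\in\Gamma^\circ$. Since $H^\circ/F$ is abelian, $T$ and $\gamma T\gamma^{-1}$ are both Levi subgroups of $FT$. By Fact 3, there is $f\in F(\mathbb Q)$ such that $b=f\gamma$ normalizes $T$. Then $[b,T]\le T\cap F=1$, so $b$ centralizes $T$.

Since $\mathrm{Inn}_\gamma\in A$, Step 1 shows that the conjugates $\gamma^jf\gamma^{-j}$ form a bounded set. By Lemma 1(b) and (1), they generate together with $N$ a group in which $N$ has finite index. This group contains all the elements
$$b^k\gamma^{-k}=f\cdot\gamma f\gamma^{-1}\cdots\gamma^{k-1}f\gamma^{1-k}\qquad(k\ge1).$$
So $b^k\gamma^{-k}N=b^l\gamma^{-l}N$ for some $k<l$, which gives $b^{l-k}\in\gamma^{l-k}N$. Hence $b^{l-k}\in B$ and $\gamma^{l-k}\in BN$.

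Thus $\Gamma^\circ/BN$ is a finitely generated torsion abelian group, and $BN$ has finite index in $\Gamma$. As $\mathrm{Inn}_N\le A$, Step 3 shows that $A\cdot\mathrm{Inn}_B$ has finite index in $\mathrm{Aut}(\Gamma)$.

Finally, $\Gamma^\circ$ has hull $H^\circ$ and Fitting subgroup $N$, and its inner automorphisms act trivially on $\Gamma^\circ/N$. Steps 1–3 applied to $\Gamma^\circ$ therefore show that $\mathrm{Aut}(\Gamma^\circ)$ is $S$-arithmetic in its closure. ∎

## 6. Proof of Theorem C

By Step 3, the image $A'$ of $A$ in $\mathrm{Out}(\Gamma)$ has finite index.

*Part 1.* By Fact 5, $\pi(A')$ is $S$-arithmetic in the image of $\mathbf A$. It has finite index in the image of $\pi$, which proves the claim.

*Part 2.* The kernel is $K=P/\mathrm{Inn}_\Gamma$, where $P=\mathrm{Aut}(\Gamma)\cap\mathrm{Inn}_H$. The group $P\cap A$ is bounded in the virtually solvable group $\mathrm{Inn}_H$, so it is FAR by Lemma 1(c). Its image $K\cap A'$ has finite index in $K$. So $K$ is FAR, and in particular has finite Hirsch length.

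The normal subgroup $E=\mathrm{Aut}(\Gamma)\cap\mathrm{Inn}_F$ of $\mathrm{Aut}(\Gamma)$ lies in $A$, so it is bounded. It contains $\mathrm{Inn}_N$, which is $S$-arithmetic in $\mathrm{Inn}_F$ by Fact 5. By (1), the image $E'$ of $E$ in $\mathrm{Out}(\Gamma)$ is finite.

For $\Psi\in A$ and $\mathrm{Inn}_g\in P$ we have
$$\Psi\,\mathrm{Inn}_g\,\Psi^{-1}\,\mathrm{Inn}_g^{-1}=\mathrm{Inn}_{\Psi(g)g^{-1}}\in E .$$
So each $a\in A'$ defines a homomorphism
$$K\to E'\rtimes\mathrm{Aut}(E'),\qquad k\mapsto\big(aka^{-1}k^{-1},\ \mathrm{Inn}_k|_{E'}\big),$$
and this homomorphism determines the action of $a$ on $K$. By Fact 1, there are only finitely many such homomorphisms. Hence a subgroup of finite index in $A'$, and so in $\mathrm{Out}(\Gamma)$, centralizes $K$. Its intersection with $K$ is central and of finite index in $K$, so $K$ is virtually abelian.

*Part 3.* If $\Gamma$ is virtually nilpotent, then $N$ has finite index in $\Gamma$, so $F$ has finite index in $H$. Then $E$ has finite index in $P$, so the finite group $E'$ has finite index in $K$. ∎
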